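\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Auctions with Online Supply: Short Proofs and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces $n$ unit-demand bidders and a stream of identical items of
unknown length, and must allocate and price each item on arrival. Babaioff,
Blumrosen and Roth separated two versions of this problem. If an adversary
chooses the supply, the welfare approximation ratio of a truthful mechanism is
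at least $n$ when it is deterministic, and $\Omega(\log\log n)$ when it is
randomized. If the supply has a known distribution with a monotone hazard rate,
a deterministic truthful mechanism achieves the ratio $16\frac78$.

We give a short, self-contained proof of this separation, which also
strengthens both of its sides. A single double-counting argument gives a
randomized lower bound of $\Omega(\log n/\log\log n)$. Splitting welfare into
revenue and utility shows that capping sales at the median supply gives the
ratio $2$. The first bound is tight up to a constant factor, and the second is
the best constant for deterministic mechanisms.
\end{abstract}

\section{Introduction}

In markets such as online advertising, the buyers are present from the start
while the goods appear one by one, and nobody knows how many there will be. A
seller who knew the buyers' values would simply serve them from the highest
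value down. A seller who must elicit the values, and charge for each item when
it is sold, cannot do this: a buyer who feared that the supply would run out
would overbid to move up the queue.

Babaioff, Blumrosen and Roth~\cite{BBR} showed that the cost of this constraint
depends on what is known about the supply. It grows with the number of bidders
when the supply is adversarial, and it is a constant when the supply comes from
a known distribution with a monotone hazard rate. Both halves of their proof
take considerable calculation. This paper replaces each half with a short
argument that uses only elementary probability.

\subsection{Our Results}

We begin with the negative half of the separation.

\vspace{2mm}\noindent{\bf Theorem:} \emph{With adversarial supply, the
approximation ratio is at least $n$ for every deterministic truthful mechanism,
and $\Omega(\log n/\log\log n)$ for every randomized truthful mechanism.}
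\vspace{2mm}

The deterministic statement is easy, and we keep the argument of~\cite{BBR}.
The difficulty is in the randomized statement. The $\Omega(\log\log n)$ bound
of~\cite{BBR} goes through an estimate of order statistics, a reduction to
sequential offers, a Chernoff bound, a multivariate maximization, and a
recursion over dyadic scales. We use none of these. We choose $m$ values and $m$
disjoint blocks of items so that, to do well on the $j$th of $m$ possible
supplies, a mechanism has to sell block $j$ to bidders with the $j$th value.
Truthfulness essentially forces it to choose a bidder's item without looking at
his value, so it can do this for only an $O(1/m)$ fraction of these bidders.

The positive half is as follows.

\vspace{2mm}\noindent{\bf Theorem:} \emph{If the supply is drawn from a known
distribution with non-decreasing hazard rate, then a deterministic truthful
mechanism achieves a $2$-approximation to social welfare.}
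\vspace{2mm}

The mechanism has the same form as HazardGuess of~\cite{BBR}, but it caps sales
at the median of the supply. The original analysis passes through an
intermediate benchmark, a family of $n$ bounds on it, another multivariate
maximization, and a case analysis. Here we compare the mechanism directly with
the optimum. It sells at least half of the expected supply, and with probability
at least one half it serves everyone whose value exceeds its price.

The complete proofs of the two theorems are in Sections~\ref{sec:det},
\ref{sec:lower} and~\ref{sec:stoch}. We add four complements, on which these
proofs do not depend. First, a randomized mechanism achieves the ratio
$O(\log n/\log\log n)$ against adversarial supply. This closes the gap left open
in~\cite{BBR}, and refutes the conjecture made there that the ratio $\log n$ is
optimal. Second, the constant $2$ cannot be improved deterministically. Third,
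our analysis applies to HazardGuess itself, and improves its guarantee from
$16\frac78$ to $5$. Fourth, without the hazard rate condition the lower bound
$\Omega(\log n/\log\log n)$ persists even when the distribution is known.

\subsection{Related Work}

The closest work is~\cite{BBR}; our comparisons are with its arXiv version. The
model, the structural observation in Lemma~\ref{lem:item}, and the idea of
selling to the $g$ highest bidders in a fixed order all come from that paper. So
does the plan of testing a mechanism on independent values at geometrically
spaced levels, in the manner of Yao~\cite{Yao77}. It also proves an
$\Omega(\log n/\log\log n)$ bound for the subclass of online-envy-free
mechanisms. We know of no later simplification or improvement of its main
theorem.

Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser~\cite{FFLMR22} study online
items in bipartite matching. They call the analogue of Lemma~\ref{lem:item} the
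critical item property, and combine it with a primal-dual argument to prove an
$\Omega(\log n/\log\log n)$ lower bound. Their adversary also chooses which
items each bidder wants, so their theorem does not imply a bound for identical
items. Cole, Dobzinski and Fleischer~\cite{CDF08} introduced the requirement
that winners learn their payments at once. The device of letting each bidder
compete for just one item, which we use in Section~\ref{sec:upper}, appears in
their work. Mahdian and Saberi~\cite{MS06} and Devanur and Hartline~\cite{DH09}
study revenue under unknown supply, with payments that may be deferred.

Our stochastic analysis borrows from prophet inequalities. The use of a median
recalls Samuel-Cahn's threshold rule~\cite{SC84}, and the split of welfare into
revenue and utility is standard in that area (see, e.g.,~\cite{FGL15}).
Lemma~\ref{lem:half} rests on the classical fact that a distribution with
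increasing hazard rate is ``new better than used''~\cite{BP75}. Alijani,
Banerjee, Gollapudi, Munagala and Wang~\cite{ABGMW20} also obtain a factor of
$2$ from a hazard rate condition, in a different problem where one perishable
item is offered to a stream of i.i.d.\ buyers. We prove every fact that we take
from these sources.

\vspace{2mm}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:adv} treats
adversarial supply and Section~\ref{sec:stoch} stochastic supply. The proofs of
the first three complements are in the appendix.

\section{Model and Definitions}
\label{sec:model}

The model is that of~\cite{BBR}. Bidder $i\in\{1,\ldots,n\}$ wants one item and
has a private value $v_i\ge0$. After the bids are collected, items
$1,2,\ldots,\ell$ arrive in order, where the supply $\ell\in\{1,\ldots,n\}$ is
hidden from the mechanism. Each arriving item is either discarded or sold to a
bidder who has no item yet, at a price fixed at that moment. A winner's utility
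is his value minus his price, and a loser's utility is $0$. As usual, a winner
pays at most his bid.\footnote{This convention is implicit in~\cite{BBR}, and
the deterministic lower bound needs it. Otherwise, for $n=2$, one could give
item $1$ to the higher bidder and item $2$ to the lower, charging each the
other's bid. The randomized bound does not need it; see
Remark~\ref{rem:ir}.}

\begin{definition}
A deterministic mechanism is \emph{truthful} if bidding one's value maximizes
one's utility, whatever the other bids and the supply are. A randomized
mechanism is truthful if fixing its coins $r$ always yields a deterministic
truthful mechanism.
\end{definition}

Let $W_\ell$ be the total value of the winners when the supply is $\ell$, and
let $\OPT_\ell$ be the sum of the $\ell$ highest values. We write
$x^+=\max(x,0)$, and take logarithms to base $2$.

\begin{definition}
A mechanism is an \emph{$\alpha$-approximation} for \emph{adversarial supply} if
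$\E_r[W_\ell]\ge\OPT_\ell/\alpha$ for all values and all $\ell$. It is an
$\alpha$-approximation for \emph{stochastic supply} $\ell\sim D$ if
$\E_{\ell,r}[W_\ell]\ge\E_\ell[\OPT_\ell]/\alpha$ for all values. In the second
case the mechanism may depend on $D$.
\end{definition}

\begin{definition}
The \emph{hazard rate} of $D$ at $k$ is $h_k=\Pr[\ell=k]/\Pr[\ell\ge k]$, with
$h_k=1$ if $\Pr[\ell\ge k]=0$. It is \emph{non-decreasing}, or \emph{monotone},
if $h_1\le h_2\le\cdots$.
\end{definition}

\section{Adversarial Supply}
\label{sec:adv}

Since a mechanism does not know $\ell$, its run with supply $\ell$ consists of
the first $\ell$ steps of its run with supply $n$. When we say that a bid
\emph{wins} a certain item, we refer to the run with supply $n$.

\subsection{Deterministic Mechanisms}
\label{sec:det}

We use truthfulness only through the following lemma.

\begin{lemma}
\label{lem:item}
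Fix a deterministic truthful mechanism, a bidder, and the bids of the others.
There are a number $p$ and an item $s$ such that every winning bid other than
$p$ wins item $s$.
\end{lemma}

\begin{proof}
We may assume that some bid wins. All winning bids pay the same price $p$, since
otherwise, with supply $n$, a bidder facing a higher price would switch to a bid
with a lower one. Let $s$ be the earliest item that any bid wins. A winning bid
$x\ne p$ satisfies $x>p$. If it won an item later than $s$, then with supply $s$
a bidder of value $x$ would get utility $0$ by telling the truth and $x-p>0$ by
lying.
\end{proof}

\begin{theorem}
\label{thm:det}
If a deterministic truthful mechanism is an $\alpha$-approximation for
adversarial supply, then $\alpha\ge n$.
\end{theorem}

\begin{proof}
The supply may be $1$, so every bid that is large enough relative to the others
must win item $1$. Hence $s=1$ always in Lemma~\ref{lem:item}. Draw the values
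independently and uniformly from $n+1$ points of $[1,1+\epsilon]$. A bidder wins
a later item only if his value equals $p$, which is determined by the other
values, so this has probability at most $1/(n+1)$. Thus for some values no later
item is sold. For these, $W_n\le1+\epsilon$ and $\OPT_n\ge n$. Let
$\epsilon\to0$.
\end{proof}

\subsection{Randomized Mechanisms}

\subsubsection{An $\Omega(\log n/\log\log n)$ lower bound}
\label{sec:lower}

\begin{theorem}
\label{thm:rand}
Let $m\ge2$ be an integer with $2m^{2m}\le n$. If a randomized truthful
mechanism is an $\alpha$-approximation for adversarial supply, then
$\alpha\ge m/12$. In particular, $\alpha=\Omega(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Put $\ell_j=m^{2j}$. For $j=1,\ldots,m$, let \emph{block} $j$ consist of the
items $\ell_{j-1}+1,\ldots,\ell_j$. Give each bidder, independently,
\[
\text{the value } m^{-j} \text{ with probability } \ell_j/n
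\qquad (j=1,\ldots,m),
\]
and the value $0$ otherwise. This is possible because
$\sum_{j=1}^m\ell_j\le2m^{2m}\le n$. Expectations are over the values and the
coins. Note that the bidders of value $m^{-j}$ have expected total value $m^j$.

\medskip\noindent\emph{The optimum.}
The number $X$ of bidders of value $m^{-j}$ is binomial with mean $\ell_j\ge4$,
so $\E|X-\ell_j|\le\sqrt{\mathrm{Var}\,X}\le\sqrt{\ell_j}\le\ell_j/2$. Hence
\begin{equation}
\label{eq:opt}
\E[\OPT_{\ell_j}]\;\ge\;m^{-j}\,\E[\min(X,\ell_j)]\;\ge\;m^j/2 .
\end{equation}

\noindent\emph{The count.}
Let $Y_j$ be the number of bidders of value $m^{-j}$ who win an item of block
$j$. Let $A_{ij}$ be the event that bidder $i$ would win an item of block $j$ if
he bid $m^{-j}$. This event depends only on the coins and the other bidders'
values, so $\E[Y_j]=\frac{\ell_j}{n}\sum_i\Pr[A_{ij}]$. By Lemma~\ref{lem:item},
at most two of $A_{i1},\ldots,A_{im}$ occur together: one for which $m^{-j}=p$,
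and one for which block $j$ contains $s$. Therefore
\begin{equation}
\label{eq:count}
\sum_{j=1}^m\frac{\E[Y_j]}{\ell_j}
\;=\;\frac1n\sum_{i=1}^n\sum_{j=1}^m\Pr[A_{ij}]\;\le\;2 .
\end{equation}

\noindent\emph{The mechanism's welfare.}
With supply $\ell_j$, the winners whose value is
\begin{itemize}
\item above $m^{-j}$ contribute at most $\sum_{t=1}^{j-1}m^t\le2m^{j-1}$ in
expectation;
\item below $m^{-j}$ contribute at most $\ell_j\,m^{-j-1}=m^{j-1}$;
\item equal to $m^{-j}$ contribute at most
$(\ell_{j-1}+Y_j)\,m^{-j}\le m^{j-1}+m^j\,Y_j/\ell_j$.
\end{itemize}
So $\E[W_{\ell_j}]/m^j\le4/m+\E[Y_j]/\ell_j$. Summing over $j$ and
using~\eqref{eq:count},
\begin{equation}
\label{eq:alg}
\sum_{j=1}^m\frac{\E[W_{\ell_j}]}{m^j}\;\le\;6 .
\end{equation}
By~\eqref{eq:opt}, each of these $m$ terms is at least $1/(2\alpha)$, so
$\alpha\ge m/12$. Finally, for large $n$ we may take
$m=\lfloor\log n/(2\log\log n)\rfloor$, since then
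$2m^{2m}\le(2m)^{2m}\le(\log n)^{\log n/\log\log n}=n$.
\end{proof}

\begin{rem}
\label{rem:ir}
If winners may be charged more than their bids, the argument of
Lemma~\ref{lem:item} shows that all bids above $p$ get the earliest available
outcome, and all bids below $p$ get the latest (possibly no item). The $2$
in~\eqref{eq:count} becomes $3$, and we still obtain $\alpha\ge m/14$.
\end{rem}

\subsubsection{A truthful $O(\log n/\log\log n)$-approximation mechanism}
\label{sec:upper}

The lower bound suggests a mechanism. Let $k\ge2$ be the least integer with
$k^k\ge n$, so that $k=O(\log n/\log\log n)$. Cut the sequence of potential
items into $k$ consecutive blocks, of sizes $1,k,\ldots,k^{k-1}$. The mechanism
\textbf{RandomItem} assigns each bidder, independently, to a uniformly random
item of a uniformly random block. Each item that arrives is sold by a
second-price auction among the bidders assigned to it, with ties broken by
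index.

\begin{proposition}
\label{prop:upper}
RandomItem is truthful and is a $16k$-approximation for adversarial supply.
\end{proposition}

The proof is in Appendix~\ref{app:adv}. Together with Theorem~\ref{thm:rand}, it
shows that the optimal ratio is $\Theta(\log n/\log\log n)$.

\section{Stochastic Supply}
\label{sec:stoch}

We now let the supply be drawn from a known distribution $D$. The following
deterministic mechanism takes a parameter $g\in\{1,\ldots,n\}$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Sell}$(g)$:
\begin{enumerate}
\item Select the $g$ highest bidders, breaking ties by index. Let $p$ be the
$(g+1)$st highest bid, or $0$ if $g=n$.
\item As items arrive, sell them at price $p$ to the selected bidders in order
of index. Discard all items after the $g$th.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}
\label{thm:stoch}
Let $D$ have non-decreasing hazard rate, and let $g$ be the largest integer with
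$\Pr[\ell\ge g]\ge1/2$. Then Sell$(g)$ is truthful and is a $2$-approximation
for stochastic supply $D$.
\end{theorem}

For truthfulness, fix the bids of all bidders but one. Whenever this bidder is
selected, the other selected bidders are the top $g-1$ of the rest, and his
price is the $g$th highest bid of the rest (or $0$ if $g=n$). So his item and
his price do not depend on his bid. He is selected if he bids above that price,
and not if he bids below it. Thus bidding his value is optimal for every supply.

The welfare guarantee follows from two lemmas. The first holds for any $D$.

\begin{lemma}
\label{lem:split}
For every $g$ and all values, Sell$(g)$ satisfies
\[
\E[W_\ell]\;\ge\;
\min\left\{\frac{\E[\min(\ell,g)]}{\E[\ell]},\;\Pr[\ell\ge g]\right\}
\cdot\E[\OPT_\ell].
\]
\end{lemma}

\begin{proof}
Let $U=\sum_i(v_i-p)^+$. Since $v_i\le p+(v_i-p)^+$, we have
$\OPT_\ell\le p\ell+U$. The mechanism's revenue is $p\min(\ell,g)$. The bidders'
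total utility is never negative, and it equals $U$ when $\ell\ge g$. Welfare is
revenue plus utility, so
\begin{align*}
\E[W_\ell]&\;\ge\;p\,\E[\min(\ell,g)]+U\Pr[\ell\ge g],\\
\E[\OPT_\ell]&\;\le\;p\,\E[\ell]+U .
\end{align*}
Compare the right-hand sides term by term.
\end{proof}

\begin{lemma}
\label{lem:half}
If $D$ has non-decreasing hazard rate, then
$\E[\min(\ell,g)]\ge\Pr[\ell\le g]\cdot\E[\ell]$ for every $g$.
\end{lemma}

\begin{proof}
We have $\Pr[\ell>k]=\prod_{i=1}^k(1-h_i)$. Since $h_{g+i}\ge h_i$, it follows
that $\Pr[\ell>g+k]\le\Pr[\ell>g]\Pr[\ell>k]$. Summing over $k\ge0$ gives
$\E[(\ell-g)^+]\le\Pr[\ell>g]\,\E[\ell]$. Now use
$\min(\ell,g)=\ell-(\ell-g)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
By the choice of $g$, both $\Pr[\ell\le g]$ and $\Pr[\ell\ge g]$ are at least
$1/2$. With Lemma~\ref{lem:half}, both terms of the minimum in
Lemma~\ref{lem:split} are therefore at least $1/2$.
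\end{proof}

This completes the proof of the separation. The next two statements are proved
in Appendix~\ref{app:stoch}. The first shows that the constant is sharp.

\begin{proposition}
\label{prop:two}
For each $n$ there is a distribution with non-decreasing hazard rate for which
every deterministic truthful $\alpha$-approximation has $\alpha\ge2-2^{1-n}$.
\end{proposition}

The second concerns the mechanism HazardGuess of~\cite{BBR}. It finds the least
$s$ with $h_s\ge1/s$, and runs Sell$(s)$ if $s>3$ and Sell$(1)$ otherwise.

\begin{proposition}
\label{prop:hazard}
If $D$ has non-decreasing hazard rate, then HazardGuess is a $5$-approximation.
\end{proposition}

\subsection{The Need for a Condition on the Distribution}

For arbitrary known distributions, a lower bound of
$\Omega(\sqrt{\log n/\log\log n})$ for deterministic mechanisms is proved
in~\cite{BBR}. Our adversarial argument already contains a stronger statement.

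\begin{theorem}
There is a distribution $D$ for which every truthful $\alpha$-approximation,
even a randomized one, has $\alpha=\Omega(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Draw the values as in the proof of Theorem~\ref{thm:rand}. Let
$\Pr[\ell=\ell_j]=c\,m^{-j}$ for $j=1,\ldots,m$, where $c$ is a normalizing
constant. The expected optimum is at least $cm/2$ by~\eqref{eq:opt}.
Inequality~\eqref{eq:alg} holds for every truthful mechanism, and bounds its
expected welfare by $6c$. So $\alpha\ge m/12$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proofs from Section~\ref{sec:adv}}
\label{app:adv}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Once the coins and the supply are fixed, each bidder takes part in at most one
second-price auction, and his bid does not affect which one. So the mechanism is
truthful.

Fix a supply $\ell$. Let the last block that arrives in full have size $k^j$,
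and put $x=k^{j+1}\ge2$. Then $\ell\le2x$: if $j<k-1$ we have
$\ell<1+k+\cdots+k^{j+1}<2x$, and if $j=k-1$ we have $\ell\le n\le x$. A given
bidder is assigned to a given item of this block with probability $1/x$.

Rank the bidders by value, breaking ties by index. Each of the top $\ell$ wins
if he is assigned to this block and none of the fewer than $2x$ bidders ahead of
him is assigned to the same item. This has probability at least
$\frac1k(1-1/x)^{2x}\ge\frac1{16k}$. Hence $\E[W_\ell]\ge\OPT_\ell/(16k)$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:stoch}}
\label{app:stoch}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\Pr[\ell\ge k]=2^{1-k}$ for $k=1,\ldots,n$. The hazard rates are
$\frac12,\ldots,\frac12,1$, and $\E[\ell]=2-2^{1-n}$. Suppose that $\alpha<2$. A
bidder who does not win item $1$ is served with probability at most $1/2$, so
every bid that is large enough relative to the others must win item $1$. As in
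the proof of Theorem~\ref{thm:det}, there are then values in $[1,1+\epsilon]$
for which no later item is sold. Hence $\alpha\ge\E[\ell]/(1+\epsilon)$ for
every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hazard}]
Since $h_k\ge1/s$ for all $k\ge s$,
\[
\E[(\ell-s)^+]\;=\;\sum_{k\ge1}\Pr[\ell\ge s+k]
\;\le\;\Pr[\ell\ge s]\sum_{k\ge1}(1-1/s)^k\;=\;(s-1)\Pr[\ell\ge s].
\]
If $s\le3$, then $\E[\ell]\le2s-1\le5$, and Lemma~\ref{lem:split} with $g=1$
gives the ratio $5$. If $s>3$, the display gives
$\E[(\ell-s)^+]\le\E[\min(\ell,s)]$, so $\E[\min(\ell,s)]\ge\E[\ell]/2$. Also,
as in~\cite{BBR}, $h_k\le h_{s-1}<1/(s-1)$ for $k<s$, so
$\Pr[\ell\ge s]\ge\bigl(1-\frac1{s-1}\bigr)^{s-1}\ge\frac8{27}$.
Lemma~\ref{lem:split} with $g=s$ now gives the ratio $27/8<5$.
\end{proof}

\end{document}
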